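\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dgv}{\delta_{\mathrm{GV}}}
\newcommand{\dz}{\delta_{\mathrm Z}}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfz}{\mathbf z}
\newcommand{\F}{\mathbb F}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Expander codes beyond the product bound]
{Expander codes beyond the product bound:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg and Z\'emor constructed binary codes on bipartite graphs whose relative
distance exceeds the Zyablov bound at every rate between 0 and 1. We give a
short proof of their result. The local codes are chosen to have large entropy
weight, and this weight is summed over each side of the graph. Jensen's
inequality and one use of the expander mixing lemma then give the distance
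bounds for both of their constructions, in a slightly stronger form.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
In Tanner's construction \cite{tan81}, the symbols of a codeword sit on the
edges of a graph, and the symbols around each vertex must form a word of a
short local code. Sipser and Spielman \cite{sip96} showed that a spectral gap
in the graph makes such codes asymptotically good and decodable in linear
time. The bipartite version was developed in \cite{zem01,bar02}. Later
variants \cite{gur02,bar05,rot06} reached the bound obtained by Zyablov
\cite{zya71} for concatenated codes,
\begin{equation}\label{eq:zyab}
 \dz(R)=\max_{R\le R_0\le1}\dgv(R_0)(1-R/R_0).
\end{equation}
Here $\dgv(R)=h^{-1}(1-R)\in[0,1/2]$, the function $h$ is the binary entropy,
and logarithms are to base 2.

All these estimates multiply the distances of two component codes. Barg and
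Z\'emor \cite{bz} showed that expander codes can do better. They observed that
when each edge carries many bits, a word cannot be as light as possible for
the left and the right local codes at once. From this they derived two bounds.
The first, for their basic construction, exceeds \eqref{eq:zyab} at medium and
high rates. The second, for their modified construction, exceeds it at all
rates. These bounds are the subject of the present paper. We do not consider
the results of \cite{bz} on random ensembles.

\subsection{Bounding the distance by entropy weights}
The proof in \cite{bz} estimates the weight of a codeword vertex by vertex, in
terms of the mean weight of the nonzero symbols at the vertex. These local
means are awkward to average. The proof therefore introduces a second family of
local means, shows that the degrees in an induced subgraph are concentrated,
locates a typical right vertex, and replaces the local estimates by convex
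minorants. The local estimates are derived separately for the two
constructions.

We avoid these steps by stating the property of the local codes in a form that
is \emph{additive over edges}. It can then be summed over the vertices before
any mean is taken, and only global means appear. The argument consists of a
union bound (Lemma~\ref{lem:local}) and a double count
(Lemma~\ref{lem:weight}), and it treats both constructions together. It also
proves the strict improvement on \eqref{eq:zyab}, which is illustrated
numerically in \cite{bz}.

The constructions and the observation behind them are due to Barg and
Z\'emor, and the tools are standard. Lemma~\ref{lem:local} is an additive form
of the random choice argument in \cite[Lemma~9]{bz}; related counts go back at
least to Thommesen \cite{tho83}. The name ``entropy weight'' is taken from Yang
\cite{yan13}, who proves a Gilbert bound for a closely related quantity. Our
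use of the mixing lemma follows the usual proof of the product bound, as in
\cite{sip96} and \cite[Sect.~III]{rot06}. Barg, Mazumdar and Z\'emor
\cite{bmz08} combine mixing with an entropy count for a nonconstructive
ensemble, in which every vertex has its own random code. The contribution here
is the double count for fixed local codes. We know of no earlier proof of the
bounds of \cite{bz} along these lines.

\section{Preliminaries}

\subsection{Graphs}
Let $G=(V_0\cup V_1,E)$ be a $\Delta_1$-regular bipartite graph with
$|V_0|=|V_1|=n$, and let $\lambda$ be the second singular value of its
$n\times n$ adjacency matrix. By the expander mixing lemma \cite{alo88}, the
number of edges between $S\subset V_0$ and $T\subset V_1$ satisfies
\begin{equation}\label{eq:mix}
 |E(S,T)|\le \frac{\Delta_1|S||T|}{n}+\lambda\sqrt{|S||T|}.
\end{equation}
(Split the indicator vectors of $S$ and $T$ into a constant vector and a vector
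orthogonal to it.) Whenever $\Delta_1-1$ is a prime congruent to 1 modulo 4,
there is an infinite family of such graphs with
$\lambda\le2\sqrt{\Delta_1-1}$, constructible in polynomial time \cite{lps88}.
We use no other result on graphs.

\subsection{Code constructions}\label{sec:codes}
Attach $\Delta_2\ge0$ \emph{pendant} edges to each vertex of $V_0$, and put
$\Delta=\Delta_1+\Delta_2$. Order the edges at every vertex, with the pendant
ones last. Each edge $e$, pendant or not, carries a symbol $x_e\in Q=\F_2^t$,
and $\bfx_v$ denotes the word formed by the symbols at $v$. Given
$\F_2$-linear codes $A\subset Q^{\Delta}$ and $B\subset Q^{\Delta_1}$, define
\[
 C(G;A,B)=\{\bfx:\ \bfx_v\in A\text{ for }v\in V_0,\quad
                  \bfx_v\in B\text{ for }v\in V_1\}.
\]
This is a binary linear code of length $N=nt\Delta$. Counting parity checks
shows that its rate is at least
\begin{equation}\label{eq:rate}
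 R(A)-\frac{\Delta_1}{\Delta}\,(1-R(B)).
\end{equation}

For $\Delta_2=0$ this is the \emph{basic construction} of
\cite[Sect.~2.2]{bz}. In the \emph{modified construction} of
\cite[Sect.~2.3]{bz}, the pendant edges end at unconstrained vertices, the left
code $\tilde A$ has its first $\Delta_1$ symbols as an information set, and
these symbols must lie in an auxiliary code $A_{\rm aux}$. If $\Delta_2>0$ and
no nonzero word of $A$ vanishes on the first $\Delta_1$ symbols, then
$C(G;A,B)$ is of this type. Indeed, $A$ is then the graph of a linear map
defined on a subspace $A_{\rm aux}\subset Q^{\Delta_1}$, and we let $\tilde A$
be the graph of any linear extension of this map to $Q^{\Delta_1}$.

A family of codes is \emph{easily constructible} if $t,\Delta_1,\Delta_2,A,B$
are fixed and $G$ runs through a family constructible in polynomial time.

\subsection{The bounds of Barg and Z\'emor}\label{sec:bz}
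Theorems 12 and 14 of \cite{bz} state that for $0<R<1$ and $\epsilon>0$ the
basic and the modified construction give easily constructible families of rate
at least $R$ with relative distance, respectively,
\begin{align}
 \delta&\ge\frac{(1-R)^2}{4}\min_{\dgv(\frac{1+R}2)\le\beta\le1/2}
        \frac{g(\beta)}{h(\beta)}-\epsilon,\label{eq:bz1}\\
 \delta&\ge\max_{R\le R_0\le1}\ \min_{\dgv(R_0)\le\beta\le1/2}
        \delta_0(\beta,R_0)\,\frac{1-R/R_0}{h(\beta)}-\epsilon.\label{eq:bz2}
\end{align}
Here $g$ is a continuous convex minorant of $\beta/h(\beta)$, and
$\delta_0(\cdot,R_0)$ is a continuous convex minorant of the function
$\omega(\cdot,R_0)$ of \cite[Lemma~13]{bz}. By continuity, it does not matter
whether the range of $\beta$ is open or closed.

To define $\omega(\beta,R_0)$, let $0<R_0<1$ and $\dgv(R_0)\le\beta\le1/2$, and
put
\begin{equation}\label{eq:F}
 F(w)=\max\Big\{R_0\omega_1\frac{h(\beta)}{\beta}+(1-R_0)h(\omega_2):\
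      R_0\omega_1+(1-R_0)\omega_2=w\Big\},
\end{equation}
where $0\le\omega_1\le\beta$ and $0\le\omega_2\le1$. Then $\omega(\beta,R_0)$ is
the root of $F(w)=1-R_0$ in $[\dgv(R_0),\beta]$. The function $F$ is continuous
and concave, and its only maximum point is $R_0\beta+(1-R_0)/2\ge\beta$. Hence
it increases strictly on $[0,\beta]$. Also $F\le h$ by concavity of $h$, and
$F(\beta)\ge h(\beta)\ge1-R_0$. So the root exists, and
\begin{equation}\label{eq:omega}
 \omega(\beta,R_0)=\min\{w:\ F(w)\ge1-R_0\}.
\end{equation}
The endpoints $R_0=R$ and $R_0=1$ contribute nothing positive to
\eqref{eq:bz2}.

We will prove \eqref{eq:bz1} and \eqref{eq:bz2} with $\beta/h(\beta)$ and
$\omega$ themselves in place of $g$ and $\delta_0$. This covers every choice of
the minorants.

\section{Estimate of the distance}

For $z\in Q$ let $\rho(z)$ be the fraction of ones among its $t$ bits. The
\emph{entropy weight} of a word $\bfz=(z_1,\dots,z_m)\in Q^m$ is
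\[
 H(\bfz)=\sum_{i=1}^m h(\rho(z_i)).
\]
The idea is as follows. In the proof of the product bound, every nonzero symbol
counts as 1. Under $H$, a symbol of relative weight $\beta$ counts only as
$h(\beta)$, yet a good local code has nearly the same minimum weight as an MDS
code. A codeword made of light symbols must therefore involve more vertices, by
a factor of $1/h(\beta)$.

\subsection{Local codes}
\begin{lemma}\label{lem:local}
For $m,t\ge1$ and $0<\eta<1$ there is an $\F_2$-linear code in $Q^m$ of rate at
least $1-\eta-(1+\log(t+1))/t$ whose nonzero words all satisfy
$H(\bfz)\ge\eta m$.
\end{lemma}
\begin{proof}
There are $(t+1)^m$ ways to prescribe the weights of the $m$ symbols. Since
$\binom tw\le2^{th(w/t)}$, at most $2^{tH(\bfz)}$ words have the same symbol
weights as a given word $\bfz$. So at most $M=(t+1)^m2^{\eta mt}$ words satisfy
$H(\bfz)<\eta m$, and the zero word is one of them. A uniformly random binary
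matrix with $\lceil\log M\rceil$ rows and $mt$ columns annihilates a given
nonzero word with probability at most $1/M$. Hence the kernel of some such
matrix contains none of these words except zero, and it has the stated rate.
\end{proof}

\subsection{The weight of a codeword}
By a \emph{triple} we mean $(\alpha,\beta,\theta)$ with $0\le\alpha,\theta\le1$
and $0<\beta<1$. For a triple and $0<p\le1$, write
\[
 W_p=p\theta\beta+(1-p)\alpha,\qquad
 H_p=p\theta h(\beta)+(1-p)h(\alpha).
\]

\begin{lemma}\label{lem:weight}
Suppose that $H\ge\eta_0\Delta$ on the nonzero words of $A$, that
$H\ge\eta_1\Delta_1$ on the nonzero words of $B$, and that
$d=\min(\eta_0\Delta-\Delta_2,\ \eta_1\Delta_1)>0$. Let $p=\Delta_1/\Delta$.
Then for every nonzero $\bfx\in C(G;A,B)$ there is a triple with
$H_p\ge\eta_0$ such that the relative binary weight of $\bfx$ is at least
\[
 \Big(1-\frac\lambda d\Big)\,\eta_1\,\frac{W_p}{h(\beta)}.
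\]
\end{lemma}
\begin{proof}
Let $S\subset V_0$ and $T\subset V_1$ consist of the vertices with
$\bfx_v\ne0$, and let $Y$ be the set of non-pendant edges with $x_e\ne0$. A
symbol contributes at most 1 to $H$, and a zero symbol contributes nothing. So
every vertex of $S\cup T$ meets at least $d$ edges of $Y$. Consequently
$|S|,|T|\le|Y|/d$, and since $S$ is nonempty, so are $Y$ and $T$.

Let $\beta$ be the mean of $\rho(x_e)$ over $Y$, and let $\alpha$ be its mean
over the pendant edges at $S$ (with $\alpha=0$ if there are none). Put
$\theta=|Y|/(\Delta_1|S|)$ and $\sigma=|S|/n$. The relative weight of $\bfx$
equals
\[
 \frac{|Y|\beta+\Delta_2|S|\alpha}{n\Delta}=\sigma W_p.
\]
Sum $H(\bfx_v)$ over $S$ and over $T$, and apply Jensen's inequality to the
concave function $h$:
\begin{align}
 \eta_0\Delta|S|&\le|Y|h(\beta)+\Delta_2|S|h(\alpha),\label{eq:left}\\
 \eta_1\Delta_1|T|&\le|Y|h(\beta).\label{eq:right}
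\end{align}
Inequality \eqref{eq:left} says that $H_p\ge\eta_0$, and \eqref{eq:right} shows
that $0<\beta<1$. Finally, $Y\subset E(S,T)$, so \eqref{eq:mix} and
\eqref{eq:right} give
\[
 |Y|\le\sigma\Delta_1|T|+\lambda\sqrt{|S||T|}
    \le|Y|\Big(\frac{\sigma h(\beta)}{\eta_1}+\frac\lambda d\Big).
\]
Thus $\sigma\ge(1-\lambda/d)\eta_1/h(\beta)$.
\end{proof}

\subsection{The asymptotic bound}
It remains to choose the parameters. For $0<R_0<1$ and $R_0\le p\le1$, call a
triple \emph{admissible} if $H_p\ge1-R_0$, and let
\[
 \Phi(p,R_0)=\inf\Big\{\frac{W_p}{h(\beta)}:\
       (\alpha,\beta,\theta)\text{ admissible}\Big\}.
\]
This is finite, because $(1/2,1/2,1)$ is admissible.

\begin{theorem}\label{th:main}
Let $0<R<R_0<1$, $R_0\le p\le1$ and $\epsilon>0$. There is an easily
constructible family of binary linear codes $C(G;A,B)$ with $N\to\infty$, rate
at least $R$ and relative distance
\[
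 \delta\ge\frac{R_0-R}{p}\,\Phi(p,R_0)-\epsilon.
\]
The codes are of the basic type if $p=1$, and of the modified type if $p<1$.
\end{theorem}
\begin{proof}
Fix $0<\xi\le(R_0-R)/5$. Take the graphs of \cite{lps88} with
$\Delta_1\ge4/\xi^4$, so that $\lambda\le\xi^2\Delta_1$. Put
$\Delta=\lceil\Delta_1/p\rceil$ and $p'=\Delta_1/\Delta$; then
$(1-\xi)p\le p'\le p$. Choose $t$ with $(1+\log(t+1))/t\le\xi$, and take $A$
and $B$ from Lemma~\ref{lem:local} with
\[
 \eta_0=1-R_0+2\xi,\qquad \eta_1=(R_0-R-4\xi)/p.
\]
By \eqref{eq:rate}, the rate is at least $R_0-3\xi-p(\eta_1+\xi)\ge R$.

We have $\eta_0\Delta-\Delta_2=(p'-R_0+2\xi)\Delta\ge\xi\Delta_1$ and
$\eta_1\ge\xi$. Hence $d\ge\xi\Delta_1$ and $\lambda/d\le\xi$. In particular,
no nonzero word of $A$ vanishes on the first $\Delta_1$ symbols, so the codes
are of the stated type by Sect.~\ref{sec:codes}.

Apply Lemma~\ref{lem:weight}, with $p'$ in the role of $p$, to a nonzero
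codeword. The resulting triple satisfies $H_p\ge H_{p'}-\xi\ge1-R_0$, so it is
admissible. Moreover $W_{p'}\ge(1-\xi)W_p$. Therefore
\[
 \delta\ge(1-\xi)^2\,\frac{R_0-R-4\xi}{p}\,\Phi(p,R_0),
\]
and the claim follows for small $\xi$.
\end{proof}

\section{The basic and the modified construction}

The bounds \eqref{eq:bz1} and \eqref{eq:bz2} follow from the two extreme cases
$p=1$ and $p=R_0$ of Theorem~\ref{th:main}. We first restrict the range of
$\beta$. The same argument gives the comparison with the product bound.

\begin{lemma}\label{lem:range}
The infimum $\Phi(p,R_0)$ is attained at a triple with
$\dgv(R_0)\le\beta\le1/2$, and $\Phi(p,R_0)>\dgv(R_0)$.
\end{lemma}
\begin{proof}
Write $\gamma=\dgv(R_0)\in(0,1/2)$. Given an admissible triple, let $X$ take the
values $\beta,0,\alpha$ with probabilities $p\theta,\ p(1-\theta),\ 1-p$. Then
\begin{equation}\label{eq:jensen}
 h(W_p)=h(\mathbb EX)\ge\mathbb E\,h(X)=H_p\ge h(\gamma),
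\end{equation}
so $W_p\ge\gamma$. If $\beta>1/2$, replacing $\beta$ by $1-\beta$ preserves
admissibility and does not increase $W_p/h(\beta)$. If $\beta<\gamma$, this
ratio exceeds $\gamma/h(\gamma)$, its value at the admissible triple
$(\gamma,\gamma,1)$. So we may assume $\gamma\le\beta\le1/2$, and the infimum
is attained by compactness.

At a minimizing triple, $\Phi=W_p/h(\beta)\ge\gamma$. Equality would force
$\beta=1/2$ and $W_p=\gamma$, and hence equality throughout \eqref{eq:jensen}.
As $h$ is strictly concave, $X$ would equal $\gamma$ almost surely. But
$X\in\{0,1/2\}$ with probability at least $p>0$.
\end{proof}

\subsection{Basic construction}
\begin{theorem}\label{th:basic}
For $0<R<1$ and $\epsilon>0$, the basic construction gives an easily
constructible family of rate at least $R$ with
\begin{equation}\label{eq:basic}
 \delta\ge\frac{(1-R)^2}{4}\min_{\dgv(\frac{1+R}2)\le\beta\le1/2}
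   \frac{\beta}{h(\beta)^2}-\epsilon.
\end{equation}
In particular, \eqref{eq:bz1} holds.
\end{theorem}
\begin{proof}
Take $p=1$ and $R_0=(1+R)/2$ in Theorem~\ref{th:main}, so that
$R_0-R=1-R_0=(1-R)/2$. An admissible triple has $\theta\ge(1-R_0)/h(\beta)$,
whence $W_1/h(\beta)\ge(1-R_0)\beta/h(\beta)^2$. Lemma~\ref{lem:range} supplies
the range of $\beta$.
\end{proof}

\subsection{Modified construction}
\begin{theorem}\label{th:mod}
For $0<R<1$ and $\epsilon>0$, the modified construction gives an easily
constructible family of rate at least $R$ with $\delta\ge\delta^*(R)-\epsilon$,
where
\begin{equation}\label{eq:mod}
 \delta^*(R)=\sup_{R<R_0<1}\ \min_{\dgv(R_0)\le\beta\le1/2}
    \omega(\beta,R_0)\,\frac{1-R/R_0}{h(\beta)}.
\end{equation}
In particular, \eqref{eq:bz2} holds. Moreover, $\delta^*(R)>\dz(R)$ for every
$0<R<1$.
\end{theorem}
\begin{proof}
Take $p=R_0$ and fix $\beta\in[\dgv(R_0),1/2]$. Under the substitution
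$\omega_1=\theta\beta$, $\omega_2=\alpha$, the objective in \eqref{eq:F} becomes
$H_p$ and the constraint becomes $W_p=w$. By \eqref{eq:omega}, the least value
of $W_p$ over admissible triples with this $\beta$ is $\omega(\beta,R_0)$.
Lemma~\ref{lem:range} now gives
\[
 \delta^*(R)=\sup_{R<R_0<1}(1-R/R_0)\,\Phi(R_0,R_0),
\]
and Theorem~\ref{th:main} proves the first claim. The expression maximized in
\eqref{eq:zyab} is positive for $R<R_0<1$ and vanishes at both ends, so its
maximum is attained in the interior. At that point
$\Phi(R_0,R_0)>\dgv(R_0)$ by Lemma~\ref{lem:range}, which proves the last claim.
\end{proof}

\section{Numerical values and construction complexity}

The proofs are now complete. For numerical comparison it is convenient to
weaken the two bounds to simple functions of $R$. The right-hand side of
\eqref{eq:basic} is at least $c_1(1-R)^2/4-\epsilon$, where
\[
 c_1=\min_{0<\beta\le1/2}\frac{\beta}{h(\beta)^2}\approx0.3797.
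\]
This is the curve $0.0949(1-R)^2$ that \cite{bz} mentions as lying slightly
above \eqref{eq:bz1}.

For the modified construction, let $p=R_0$ and $u=h(\beta)/\beta$. Since
$\max_\alpha(h(\alpha)-u\alpha)=\log(1+2^{-u})$, every admissible triple
satisfies
\[
 uW_p=H_p-(1-R_0)(h(\alpha)-u\alpha)\ge(1-R_0)\big(1-\log(1+2^{-u})\big).
\]
Taking $R_0=\sqrt R$, we obtain $\delta^*(R)\ge c_2(1-\sqrt R)^2$, where
\[
 c_2=\min_{0<\beta\le1/2}\frac{\beta}{h(\beta)^2}
     \Big(1-\log\big(1+2^{-h(\beta)/\beta}\big)\Big)\approx0.3165.
\]
This estimate ignores the constraint $\theta\le1$, and at very low rates
\eqref{eq:mod} should be used instead. The decimal values of $c_1$ and $c_2$
are numerical evaluations, and no proof depends on them. In the table, the rows
for \eqref{eq:zyab}, \eqref{eq:bz1} and \eqref{eq:bz2} are quoted from
\cite{bz}.

\medskip
\begin{center}
\begin{tabular}{lccccc}
$R$&0.1&0.3&0.5&0.7&0.9\\ \hline
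Zyablov bound \eqref{eq:zyab}&0.129&0.044&0.015&0.0040&0.00030\\
bound \eqref{eq:bz1}&0.077&0.046&0.024&0.0084&0.00089\\
$c_1(1-R)^2/4$&0.077&0.047&0.024&0.0085&0.00095\\
bound \eqref{eq:bz2}&0.148&0.063&0.026&0.0078&0.00073\\
$c_2(1-\sqrt R)^2$&0.148&0.065&0.027&0.0084&0.00083
\end{tabular}
\end{center}
\medskip

The small gains come from not passing to convex minorants. Larger distances are
attained by other constructions; for instance, multilevel expander codes
approach the Blokh--Zyablov bound \cite{bar05m}.

The construction complexity is the same as in \cite{bz}. The codes $A$ and $B$
do not depend on $n$, and the condition of Lemma~\ref{lem:local} can be checked
directly, so exhaustive search finds them in time independent of the block
length. After that, writing down a sparse parity-check matrix of $C(G;A,B)$
amounts to listing the edges of $G$.

{\footnotesize
\begin{thebibliography}{99}

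\bibitem{alo88} N.~Alon and F.~R.~K.~Chung, \emph{Explicit construction of
linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem{bmz08} A.~Barg, A.~Mazumdar and G.~Z\'emor, \emph{Weight distribution
and decoding of codes on hypergraphs}, Adv. Math. Commun. \textbf{2} (2008);
arXiv:0808.3453.

\bibitem{bar02} A.~Barg and G.~Z\'emor, \emph{Error exponents of expander
codes}, IEEE Trans. Inform. Theory \textbf{48} (2002), 1725--1729.

\bibitem{bar05} A.~Barg and G.~Z\'emor, \emph{Concatenated codes: serial and
parallel}, IEEE Trans. Inform. Theory \textbf{51} (2005), 1625--1634.

\bibitem{bar05m} A.~Barg and G.~Z\'emor, \emph{Multilevel expander codes},
arXiv:cs/0502079, 2005.

\bibitem{bz} A.~Barg and G.~Z\'emor, \emph{Distance properties of expander
codes}, IEEE Trans. Inform. Theory \textbf{52} (2006), 78--90. Section and
statement numbers refer to the preprint arXiv:cs/0409010, 2004.

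\bibitem{gur02} V.~Guruswami and P.~Indyk, \emph{Near-optimal linear-time codes
for unique decoding and new list-decodable codes over smaller alphabets},
Proc. 34th ACM Symposium on Theory of Computing, 2002, 812--821.

\bibitem{lps88} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan
graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem{rot06} R.~M.~Roth and V.~Skachek, \emph{Improved nearly-MDS expander
codes}, IEEE Trans. Inform. Theory \textbf{52} (2006), 3650--3661;
arXiv:cs/0601090.

\bibitem{sip96} M.~Sipser and D.~A.~Spielman, \emph{Expander codes}, IEEE
Trans. Inform. Theory \textbf{42} (1996), 1710--1722.

\bibitem{tan81} R.~M.~Tanner, \emph{A recursive approach to low complexity
codes}, IEEE Trans. Inform. Theory \textbf{27} (1981), 533--547.

\bibitem{tho83} C.~Thommesen, \emph{The existence of binary linear concatenated
codes with Reed--Solomon outer codes which asymptotically meet the
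Gilbert--Varshamov bound}, IEEE Trans. Inform. Theory \textbf{29} (1983),
850--853.

\bibitem{yan13} S.~Yang, \emph{Entropy distance}, arXiv:1303.0070, 2013.

\bibitem{zem01} G.~Z\'emor, \emph{On expander codes}, IEEE Trans. Inform.
Theory \textbf{47} (2001), 835--837.

\bibitem{zya71} V.~V.~Zyablov, \emph{An estimate of the complexity of
constructing binary linear cascade codes}, Problems Inform. Transmission
\textbf{7} (1971), no.~1, 3--10.

\end{thebibliography}
}
\end{document}
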